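# Superdestructibility: A Proof by Limits of Names

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Hamkins–Shelah theorem that $\kappa$ is never strongly compact after small forcing followed by ${<}\kappa$-closed forcing. The idea is that an ultrafilter limit of names is a name for the limit.

Laver [L78] showed how to prepare a supercompact cardinal $\kappa$ so that it survives all ${<}\kappa$-directed closed forcing. Hamkins [H98] discovered that any small forcing undoes this preparation, and Hamkins and Shelah [HS98] then proved that it does so as thoroughly as possible. This note gives a simpler proof of their theorem.

**Main Theorem** (Hamkins–Shelah). *Let $V[g]$ be an extension by nontrivial forcing of size less than $\kappa$, and let $V[g][G]$ be a further extension by nontrivial ${<}\kappa$-closed forcing. Then $\kappa$ is not strongly compact in $V[g][G]$, and in particular it is not supercompact there.*

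The proof for strong compactness in [HS98] rests on the Key Lemma of [H98], which forbids certain new sequences whose proper initial segments lie in $V$. Most of the work goes into extracting such a sequence from a tree of Boolean values, using an ultrafilter supplied by a further lemma. The simplest later proof known to us is Hamkins's [H03, Theorem 38]. It is an application of his theorem that the approximation and cover properties make suitable embeddings of the extension restrict to embeddings amenable to $V$. That theorem takes five lemmas, in addition to the verification of the two properties.

We keep only the approximation property, and replace everything else by one step. We choose a ground-model name for each small piece of the new set and take the limit of these names along a fine ultrafilter. The limit names the whole set, and the same equation that shows this also shows that its small pieces lie in $V$. The proof uses no embeddings, trees or cover property, and it does not require the new sequence to have minimal length. Nothing is assumed beyond the basic theory of forcing.

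A forcing is *nontrivial* if it necessarily adds a set, so that every condition has two incompatible extensions. Throughout, $\mathbb P$ is nontrivial of size $\beta$, and $g*G\subseteq\mathbb P*\dot{\mathbb Q}$ is $V$-generic. By working below a condition in $g$, we may suppose that any closure hypothesis on $\mathbb Q=\dot{\mathbb Q}_g$ is forced by $\mathbb P$. An ultrafilter on a family of subsets of $\lambda$ is *fine* if each $\alpha<\lambda$ belongs to almost every member of the family. The cardinal $\kappa$ is *$\lambda$-strongly compact* if $P_\kappa\lambda$ carries a $\kappa$-complete fine ultrafilter, and *strongly compact* if this holds for all $\lambda\ge\kappa$.

We need one lemma. It is due to Hamkins [H03, Lemma 13], and the diagonal argument, which we give in full, is Mitchell's (see [M06] and [HJ10, Lemma 12]).

**Approximation Lemma.** *Let $\mathbb Q$ be ${\le}\beta$-closed, let $E\in V$, and let $\tau\subseteq E$ be in $V[g][G]$. If $\tau\cap a\in V$ whenever $a\subseteq E$ is in $V$ and has size at most $\beta$ there, then $\tau\in V$.*

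**Proof:** Suppose that $\langle p^*,\dot q_0\rangle$ forces $\dot\tau\subseteq\check E$ to be a counterexample. Working in $V$, list the conditions $p\le p^*$ as $\langle p_\xi\mid\xi<\beta\rangle$. We choose points $e_\xi\in E$ for $\xi<\beta$, and names $\dot q_\xi$ for $\xi\le\beta$ which $\mathbb P$ forces to be descending in $\dot{\mathbb Q}$. At limit stages, closure provides a name for a lower bound.

Suppose $\dot q_\xi$ is given. Since $\langle p_\xi,\dot q_\xi\rangle$ forces $\dot\tau\notin V$, it leaves "$e_\xi\in\dot\tau$" undecided for some $e_\xi\in E$. Take extensions $\langle p',\dot q'\rangle$ and $\langle p'',\dot q''\rangle$ forcing this statement and its negation, respectively. We may assume that $p'$ and $p''$ are incompatible, for if they have a common extension we can replace them by two incompatible conditions below it. Let $\dot q_{\xi+1}$ be a name which equals $\dot q'$ if $p'\in\dot g$, equals $\dot q''$ if $p''\in\dot g$, and equals $\dot q_\xi$ otherwise. Then $\Vdash_{\mathbb P}\dot q_{\xi+1}\le\dot q_\xi$, and
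$$\langle p',\dot q_{\xi+1}\rangle\Vdash e_\xi\in\dot\tau,\qquad \langle p'',\dot q_{\xi+1}\rangle\Vdash e_\xi\notin\dot\tau .$$

Now let $a=\{e_\xi\mid\xi<\beta\}$. Since $\dot\tau\cap a$ is forced to be in $V$, some $\langle p,\dot r\rangle\le\langle p^*,\dot q_\beta\rangle$ decides its value. But $p=p_\xi$ for some $\xi$, and $p\Vdash\dot r\le\dot q_{\xi+1}$. So for the $p'$ and $p''$ of stage $\xi$, the conditions $\langle p',\dot r\rangle$ and $\langle p'',\dot r\rangle$ both extend $\langle p,\dot r\rangle$ and disagree about whether $e_\xi\in\dot\tau$, a contradiction. $\square$

We can now prove the theorem in its level-by-level form.

**Theorem.** *Let $\beta<\kappa$ and let $\mathbb Q$ be ${<}\kappa$-closed. If $\kappa$ is $\lambda$-strongly compact in $V[g][G]$, then every $\lambda$-sequence of ordinals in $V[g][G]$ is already in $V[g]$.*

**Proof:** Work in $V[g][G]$, with a $\kappa$-complete fine ultrafilter on $P_\kappa\lambda$. Let $s:\lambda\to\theta$ be given, and regard it as a subset of $Z=\lambda\times\theta$. We treat every set $\sigma\subseteq Z\times\mathbb P$, whether or not it is in $V$, as a name with value
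$$\sigma_g=\{z\mid\langle z,p\rangle\in\sigma\text{ for some }p\in g\}.$$
Each $B\subseteq Z$ in $V[g]$ has such a name in $V$, namely $\{\langle z,p\rangle\mid p\Vdash\check z\in\dot B\}$, where $\dot B$ is any ordinary name for $B$.

For each $x\in P_\kappa\lambda$, closure gives $s\restriction x\in V[g]$, so choose a name $\sigma^x\subseteq Z\times\mathbb P$ in $V$ with value $s\restriction x$. Let $\tau$ be the limit of these names:
$$\tau=\{e\in Z\times\mathbb P\mid e\in\sigma^x\text{ for almost every }x\}.$$
At any single point $e$, almost every $\sigma^x$ agrees with $\tau$. Hence by completeness, for every $a\subseteq Z\times\mathbb P$ of size at most $\beta$,
$$\tau\cap a=\sigma^x\cap a\quad\text{for almost every }x.\tag{$*$}$$

When $a\in V$, the right side of $(*)$ is in $V$. So $\tau\in V$ by the lemma.

When $a=\{z\}\times\mathbb P$, equation $(*)$ shows that for almost every $x$,
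$$z\in\tau_g\iff z\in s\restriction x\iff z\in s,$$
where the second equivalence holds by fineness. So $s=\tau_g\in V[g]$. $\square$

The Main Theorem follows at once. Enumerate $\mathbb Q$ in $V[g]$ in some length $\lambda\ge\kappa$, allowing repetitions, so that $G$ is coded by a binary $\lambda$-sequence. If $\kappa$ were strongly compact in $V[g][G]$, we would have $G\in V[g]$, contrary to the nontriviality of $\mathbb Q$.

The sharper forms of the theorem in [HS98] and [H03] come from the same argument, which made little use of the particular family $P_\kappa\lambda$. Recall that $\mathbb Q$ is *${\le}\beta$-strategically closed* if the second player, who moves at limits, has a strategy for continuing play in the game where two players alternately build a descending sequence of length $\beta+1$.

**Theorem.** *Let $\mathbb Q$ be ${\le}\beta$-strategically closed. In $V[g][G]$, let $s\notin V[g]$ be a $\lambda$-sequence of ordinals, and let $I$ be a family of subsets of $\lambda$ with $s\restriction x\in V[g]$ for all $x\in I$. Then $I$ carries no $\beta^+$-complete fine ultrafilter.*

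**Proof:** The lemma holds for such $\mathbb Q$. In its proof, treat the original $\dot q_0$ and the names defined by cases as the first player's moves, and let the $\dot q_\xi$ name the moves dictated by the strategy. This only strengthens the conditions, so the two displayed forcing relations persist. If $I$ carried such an ultrafilter, the preceding proof, with $I$ in place of $P_\kappa\lambda$, would now give $s\in V[g]$. $\square$

**Corollary.** *Let $\beta<\kappa$ and let $\mathbb Q$ be ${\le}\beta$-strategically closed.*

1. *If $\mathbb Q$ adds a subset to $\lambda$ and leaves $P_\kappa\lambda$ unchanged, then $\kappa$ is not $\lambda$-strongly compact in $V[g][G]$.*
2. *If $\lambda$ is the least length of a sequence of ordinals added by $\mathbb Q$, then $V[g][G]$ has no $\beta^+$-complete uniform ultrafilter on $\lambda$. In particular, $\kappa$ is not $\lambda$-measurable there in the sense of* [HS98].

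**Proof:** For the first part, let $s$ be the characteristic function of the new set $A$, and let $I=P_\kappa\lambda$. Each $s\restriction x$ is determined by $x$ and $A\cap x$, which are both in $V[g]$. For the second, let $s$ be a new $\lambda$-sequence and let $I=\lambda$, viewed as the family of proper initial segments of $\lambda$. A uniform ultrafilter on $\lambda$ contains every final segment, and is therefore fine. $\square$

**Remark.** Several earlier ideas are close to the limit argument. The plan of showing that a $\mathbb P$-name for the new set lies in $V$ goes back to [H98] and the supercompactness argument of [HS98], where the name is found in the target of an embedding. Davis [D16] takes a branch through a tree of names at a weakly compact cardinal, for another purpose. Computing a small piece of an object from one typical point, as in $(*)$, occurs in [HS98] and in the proof of [H03, Theorem 10], which says that sufficiently complete ultrafilters of the extension are amenable to $V$.

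One could also assemble a proof of the Main Theorem from that last result. One would transfer amenability from $V$ to $V[g]$ by the Lévy–Solovay argument, and then apply Goldberg's result on ${<}\kappa$-closed inner models with amenable ultrafilters [G20, Proposition 7.3.32]. That route needs the Approximation Lemma and three further steps, whose combined work is done here by $(*)$.

## Bibliography

[D16] Jacob Davis, *Universal graphs at $\aleph_{\omega_1+1}$ and set-theoretic geology*, arXiv:1605.08811 (2016).

[G20] Gabriel Goldberg, *The Ultrapower Axiom*, arXiv:2006.03293 (2020).

[H98] Joel David Hamkins, *Small forcing makes any cardinal superdestructible*, Journal of Symbolic Logic **63** (1998), 51–58.

[H03] Joel David Hamkins, *Extensions with the approximation and cover properties have no new large cardinals*, Fundamenta Mathematicae **180** (2003), 257–277. Numbering as in arXiv:math/0307229.

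[HJ10] Joel David Hamkins and Thomas A. Johnstone, *Indestructible strong unfoldability*, Notre Dame Journal of Formal Logic **51** (2010), 291–321.

[HS98] Joel David Hamkins and Saharon Shelah, *Superdestructibility: a dual to Laver's indestructibility*, Journal of Symbolic Logic **63** (1998), 549–554.

[L78] Richard Laver, *Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing*, Israel Journal of Mathematics **29** (1978), 385–388.

[M06] William J. Mitchell, *On the Hamkins approximation property*, Annals of Pure and Applied Logic **144** (2006), 126–129.
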